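\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\iv}[1]{[\![#1]\!]}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[The order of logarithmic intertwining operators]{Fusion products and the order of logarithmic intertwining operators for the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every central charge we determine the highest power of the logarithm in an intertwining operator between two irreducible Virasoro modules, or between an irreducible module and a Verma module. In particular, we replace the sufficient condition of Milas for the existence of logarithms by a necessary and sufficient one.
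\end{abstract}

\maketitle

\section*{Introduction}

Logarithmic intertwining operators were introduced by Milas \cite{M} to account for the logarithmic singularities that Gurarie \cite{G} had found in correlation functions. The main theorem of \cite{M} concerns the Virasoro algebra and the types
\begin{equation}\label{types}
\binom{W}{L(c,h_1)\ M(c,h_2)}\quad\text{and}\quad\binom{W}{L(c,h_1)\ L(c,h_2)},
\end{equation}
where $M(c,h)$ is a Verma module and $L(c,h)$ is its irreducible quotient. It produces an operator containing $\log x$ when the relevant Frenkel--Zhu polynomials (cf. \cite{FZ}, \cite{Li}) have a double root. This condition sees only the top level of $W$. It is not necessary, and it gives only the first power of the logarithm.

Let $\ell(W_1,W_2)$ be the highest power of $\log x$ in an intertwining operator of type $\binom{W}{W_1\ W_2}$, as $W$ runs over all logarithmic modules. We compute $\ell$ for both types in (\ref{types}) and for all $c,h_1,h_2\in\C$ (Theorem \ref{main}).

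To describe the principal case, let $c=13-6t-6t^{-1}$ with $t=\pm q/p$ in lowest terms. Apart from the modules of the minimal model, the irreducible quotients of reducible Verma modules form a family $L_{a,b,n}$, where $1\le a\le p$, $1\le b\le q$ and $n\ge0$. We prove that
\begin{align}
\ell(L_{a,b,n},M(c,h_{r,s}))&=n+\iv{a\ge\|r\|_p+2}+\iv{b\ge\|s\|_q+2},\label{LM}\\
\ell(L_{a,b,n},L_{a',b',n'})&=\iv{a+a'\ge p+2}+\iv{b+b'\ge q+2}.\label{LL}
\end{align}
Here $r,s$ are arbitrary integers, $\|r\|_p$ is the distance from $r$ to $p\Z$, and $\iv{P}$ is $1$ if $P$ holds and $0$ otherwise.

Several cases of (\ref{LL}) are known. The $C_1$--cofinite modules form a braided tensor category for every $c$ \cite{CJORY}, which is rigid whenever the universal Virasoro vertex operator algebra is simple \cite{Mc2}. The products of its irreducible objects have been computed for $t\notin\Q$ \cite{FZh}, \cite{CJORY}, for $c=1$ \cite{Mc1}, for $c=25$ \cite{MY2}, and for integers $t\ge2$ \cite{MY1} (cf. \cite{GK}). For $t>0$ and $p,q\ge2$, fusion rules with Jordan blocks of size three were predicted in \cite{EF}, \cite{RP}; see \cite{AM}, \cite{N} for the related triplet algebras. The work closest to ours is that of McRae and Sopin \cite{MS1}, \cite{MS2}. At these last central charges they computed the products of the two fundamental Kac modules with all irreducible $C_1$--cofinite modules, and the products of the modules $L_{1,1,n}$ with one another. For such $c$, and for $C_1$--cofinite modules, our Lemma \ref{exact} and Proposition \ref{factor}(a),(c) are essentially theirs.

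To our knowledge (\ref{LL}) is new for all negative rational $t\ne-1$, and has not previously been established in full for $t>0$ and $p,q\ge2$. Formula (\ref{LM}) appears to be new at every central charge. Verma modules are not $C_1$--cofinite, so they lie outside the tensor categories just mentioned.

Our proof treats all central charges together and does not use rigidity. We factor fusion with $L_{a,b,n}$ into three commuting functors, in analogy with the Steinberg--Lusztig tensor product theorem. The nilpotent part of $L(0)$ then becomes a sum of three commuting operators. Each of them is studied by moving the weights, as in Jantzen's translation principle, until a Jordan block reaches the top level. There the double root criterion of \cite{M} applies. The construction of fusion products and the dimension count behind their associativity are adapted from Kazhdan and Lusztig \cite{KL}.

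\section{Fusion products and logarithms}

\subsection{Notation}

Fix $t\in\C^\times$ and $c=13-6t-6t^{-1}$. If $t\in\Q$ we write $t=\varepsilon q/p$, where $\varepsilon=\pm1$ and $p,q$ are coprime positive integers. If $t\notin\Q$ we put $p=q=\infty$ and $p\Z=q\Z=\{0\}$, so that $\|r\|_p=|r|$. Let
$$h(\lambda)=\frac{\lambda^2-(t-1)^2}{4t},\qquad h_{r,s}=h(rt-s),\qquad M[\lambda]=M[-\lambda]=M(c,h(\lambda)),$$
$$\Gamma=\Z t+\Z,\qquad I_r=\{1-r,3-r,\dots,r-1\}.$$
The substitution $t\mapsto t^{-1}$ interchanges $p$ with $q$ and $r$ with $s$. The words ``by symmetry'' refer to it.

All modules and intertwining operators are taken over the universal Virasoro vertex operator algebra of central charge $c$. As in \cite{M}, a \emph{logarithmic module} is a weak module which is the direct sum of its generalized $L(0)$--eigenspaces. On such a module $W$, the nilpotent part $N=N_W$ of $L(0)$ and the operator $\theta_W=e^{2\pi\mathrm{i}L(0)}$ are endomorphisms. They commute with all homomorphisms. We write $W'$ for the contragredient module, and put $\ell(W_1,W_2)=0$ if there are no nonzero intertwining operators.

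Let $\cM$ be the category of modules with a finite filtration whose factors are lowest weight modules. It is abelian by (F1) below. If all factors are Verma modules, the filtration is a \emph{Verma flag}. Every object of $\cM$ is a quotient of a module with a Verma flag: induce from a finite--dimensional $\Vir_{\ge0}$--submodule that generates it. Multiplicities of irreducible modules are defined by means of the character $\ch W$. The \emph{rank} of $W\in\cM$ is
$$\rk W=\lim_{k\to\infty}\frac{\dim W_{\le k}}{\dim M(c,0)_{\le k}},$$
where $W_{\le k}$ is spanned by the vectors whose weight has real part at most $k$. Rank is additive in exact sequences. The partition function satisfies $\mathsf P(k+1)/\mathsf P(k)\to1$, so a Verma module has rank $1$ and its proper quotients have rank $0$. Let $\cC\subset\cM$ consist of the modules of rank $0$. A module with a Verma flag is free over $U(\Vir_-)$, so each of its nonzero submodules contains a Verma module and has positive rank.

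\subsection{Verma modules and degenerate modules}

We recall what we need from the structure theory of Feigin and Fuchs (\cite{FF}, \cite[Chapters 5 and 6]{IK}).

\smallskip
(F1) A nonzero homomorphism between Verma modules is injective and unique up to a scalar. Verma modules are multiplicity free, and each submodule is generated by at most two singular vectors. The module $M(c,h)$ is reducible exactly when $h=h_{r,s}$ with $r,s\ge1$; we then call $L(c,h)$ \emph{degenerate}. Proper quotients of Verma modules have finite length and degenerate composition factors. For $r,s\ge0$ there is an embedding $M[rt+s]\subset M[rt-s]$, and we put
$$V_{r,s}=M[rt-s]/M[rt+s].$$
Thus $V_{0,s}=V_{r,0}=0$, and $V_{1,1}$ is the vertex operator algebra itself.

\smallskip
(F2) Call $rt-s\in\Gamma$ \emph{linked} to the elements of $\pm rt\pm s+2q\Z$, and call $\lambda\notin\Gamma$ linked only to $\pm\lambda$. This is an equivalence relation, and $L(c,h(\mu))$ occurs in $M[\lambda]$ only if $\mu$ is linked to $\lambda$. An $L(0)$--diagonalizable object of $\cM$ is the direct sum of its components in the linkage classes.

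\smallskip
The decomposition in (F2) holds for all of $\cM$. Indeed, on an extension of two lowest weight modules from different classes, $N$ induces a homomorphism from one to the other. Hence $N=0$ and the extension splits. We also note that
\begin{equation}\label{link}
r\equiv r'\bmod 2\ \text{ and }\ rt-s,\ r't-s\ \text{ linked}\quad\Longrightarrow\quad r'\in\pm r+2p\Z,
\end{equation}
because $(r'\mp r)t\in2\Z$ for one choice of sign.

\smallskip
(F3) If $t\notin\Q$, the degenerate modules are the $L_{a,b,0}:=V_{a,b}$ with $a,b\ge1$, and the index $n$ below is always $0$. Let $t\in\Q$. For $1\le a\le p$, $1\le b\le q$ and $n\ge0$ put
\begin{equation}\label{rs}
(r,s)=\begin{cases}(np+a,\ nq+b),&t<0,\\ ((n+2)p-a,\ (n+2)q-b),&t>0.\end{cases}
\end{equation}
Then $at-s=-\varepsilon(rt-b)$, and the common quotient
$$L_{a,b,n}=M[at-s]\big/\big(M[at+s]+M[rt+b]\big)$$
of $V_{a,s}$ and $V_{r,b}$ is irreducible. For $t>0$ and $n=-1$ the same formulas give $0$ if $a=p$ or $b=q$. Otherwise they give the irreducible modules of the minimal model, which we call \emph{minimal}. Every other degenerate module is $L_{a,b,n}$ for exactly one triple with $n\ge0$. Put $L_{0,b,n}=0$, and put $L_{a,b,-1}=0$ if $t<0$. Then for $0\le a\le p$, $1\le b\le q$ and $n\ge0$,
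\begin{equation}\label{two}
\ch V_{np+a,b}=\ch L_{a,b,n}+\ch L_{p-a,b,n-1}.
\end{equation}
In particular $L_{p,b,n}=V_{(n+1)p,b}$, and by symmetry $L_{a,q,n}=V_{a,(n+1)q}$.

\subsection{Fusion products}

Let $\mathfrak g$ be the Lie algebra of algebraic vector fields on $\mathbb P^1\setminus\{0,1,\infty\}$. By expansion in the coordinates $x_0=x$, $x_1=x-1$, $x_\infty=1/x$, it acts on any tensor product $W_0\otimes W_1\otimes W_\infty$ of weak modules. Let $\cB(W_0,W_1,W_\infty)$ be the space of invariant functionals. M\"obius transformations show that it is naturally symmetric in its three arguments. For grading--restricted logarithmic modules, evaluation at $x=1$ identifies it with the space of logarithmic intertwining operators of type $\binom{W_\infty'}{W_1\ W_0}$, and
\begin{equation}\label{conj}
\Y(w_1,x)w_0=x^{L(0)}\,\Y(x^{-L(0)}w_1,1)\,x^{-L(0)}w_0
\end{equation}
(see \cite{HLZ}).

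The subalgebra $\mathfrak g$ is complementary to $\bigoplus_ix_i\C[[x_i]]\partial_{x_i}$ in $\bigoplus_i\C((x_i))\partial_{x_i}$. By the PBW theorem, a tensor product of three Verma modules is therefore free of rank one over $U(\mathfrak g)$. Hence
\begin{equation}\label{dim}
\dim\cB(W_0,W_1,W_\infty)=l_0l_1l_\infty\quad\text{if each $W_i$ has a Verma flag of length $l_i$.}
\end{equation}
Likewise, if $y$ is an indeterminate and $M(c,y)$ is the Verma module over $\C[y]$, the space of coinvariants of $M[\lambda]\otimes M(c,h)\otimes M(c,y)$ is $\C[y]$. The projection formula of Feigin and Fuchs (\cite{FF}; see also \cite{IK}, \cite{FZh}) says the following.

\smallskip
(F4) On these coinvariants, the embedding $M[rt+s]\subset M[rt-s]$ in the middle factor induces multiplication by a nonzero constant times
$$f_{r,s}(\lambda,y)=\prod_{i\in I_r,\ j\in I_s}\big(y-h(\lambda+it+j)\big).$$

We write $T(W)=W/\Vir_-W$, and let $y$ act on it as $L(0)$.

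\begin{proposition}\label{fusion}
For $A\in\cC$ and $W\in\cM$ there is a module $A\boxtimes W\in\cM$ such that $\Hom(Q,(A\boxtimes W)')=\cB(W,A,Q)$, naturally in $Q\in\cM$. It is right exact in $A$ and in $W$. Moreover:
\begin{itemize}
\item[(a)] If $W$ has a Verma flag with factors $M[\lambda_k]$, then $V_{r,s}\boxtimes W$ has a Verma flag with factors $M[\lambda_k+it+j]$, where $i\in I_r$ and $j\in I_s$.
\item[(b)] If $A$ is the quotient of a Verma module by some of the submodules $M[rt+s]\subset M[rt-s]$, then $T(A\boxtimes M[\lambda])$ is the quotient of $\C[y]$ by the corresponding polynomials $f_{r,s}(\lambda,y)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ consist of the functionals on $W\otimes A$ killed by all fields in $\mathfrak g$ that vanish to a sufficiently high order at $\infty$. Since $\mathfrak g$ is dense in $\C((x_\infty))\partial_{x_\infty}$, the space $Z$ is a weak module, and $\cB(W,A,Q)=\Hom(Q,Z)$ for every weak module $Q$. Let $D_m\subset Z$ consist of the vectors killed by all homogeneous elements of $U(\Vir_+)$ of degree greater than $m$. Then $D(A,W)=\bigcup_mD_m$ is a submodule which contains the image of every $Q\in\cM$. It is a contravariant left exact functor of $A$ and of $W$. We will take $A\boxtimes W=D(A,W)'$.

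We have $D_m=\cB(W,A,Q_m)$, where $Q_m$ is the universal module generated by a vector with this vanishing property. Let $y$ act on $Q_m$ as right multiplication by $L(0)$. This induces the action of $L(0)$ on $D_m$. By the PBW theorem, $Q_m$ has a filtration with $\mathsf P(e)$ factors $M(c,y-e)$ for each $0\le e\le m$.

Let $A=V_{r,s}$ and let $W$ be as in (a). By freeness over $U(\mathfrak g)$ and (F4), the coinvariants of $W\otimes A\otimes Q_m$ are the cokernel of a triangular square matrix over $\C[y]$. Up to a nonzero constant, its determinant is
$$\prod_k\prod_{e=0}^mf_{r,s}(\lambda_k,y-e)^{\mathsf P(e)}.$$
This is therefore the characteristic polynomial of $L(0)$ on $D_m$. Letting $m\to\infty$, we find
$$\ch D(A,W)'=\sum_{k,i,j}\ch M[\lambda_k+it+j].$$
Since $T(D(A,W)')=D_0^*$, the case $m=0$ shows that $D(A,W)'$ is generated over $U(\Vir_-)$ by vectors of the weights $h(\lambda_k+it+j)$, one for each $(k,i,j)$. By the character formula they generate freely. This gives a Verma flag: an eigenvector of lowest weight is part of a free basis and generates a Verma submodule, and we continue with the quotient. So (a) holds.

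For general $A$ and $W$, left exactness gives $D(A,W)$ a finite filtration whose factors embed in modules $D(V_{r,s},M[\lambda])$. Hence $D(A,W)'\in\cM$. Part (b) follows from (F4) with $m=0$.
\end{proof}

The inclusion $D(A,W)\subset(W\otimes A)^*$ defines an intertwining operator of type $\binom{A\boxtimes W}{A\ \ W}$ whose coefficients span $A\boxtimes W$. Suppose that $A$ and $W$ are generated by lowest weight vectors $v_1$ and $v_0$, and let $\Y$ be an intertwining operator from them to any logarithmic module. Its image is generated over $U(\Vir_{\le0})$ by the coefficients of $\Y(v_1,x)v_0$, so it is grading restricted. Therefore $\Y$ factors through $A\boxtimes W$. If $A\boxtimes W\ne0$, formula (\ref{conj}) now gives
\begin{equation}\label{ellN}
\ell(A,W)=\max\{d:\ N^d\ne0\text{ on }A\boxtimes W\}.
\end{equation}

As usual $V_{1,1}\boxtimes W\cong W$, and $A\boxtimes B\cong B\boxtimes A$ for $A,B\in\cC$. We also have
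\begin{equation}\label{closed}
A,B\in\cC\quad\Longrightarrow\quad A\boxtimes B\in\cC.
\end{equation}
Indeed, $\cC$ is the category of $C_1$--cofinite grading--restricted modules \cite[Theorem 3.1.4]{CJORY}, and a fusion product of such modules is $C_1$--cofinite \cite{Mi}.

\begin{lemma}\label{minimal}
If $W_0$ or $W_1$ is minimal, the image of an intertwining operator of type $\binom{U}{W_1\ W_0}$, with $U\in\cM$, is a direct sum of minimal modules. If $A$ is degenerate and not minimal, then $A\boxtimes W$ has no minimal quotient.
\end{lemma}

\begin{proof}
By skew--symmetry we may assume that $W_0$ is minimal. Let $u$ lie in the maximal ideal of $V_{1,1}$. It acts as zero on $W_0$, so the Jacobi identity gives $(x_1-x_2)^kY(u,x_1)\Y(w_1,x_2)w_0=0$ for large $k$. The series is lower truncated in $x_2$, so the first factor can be cancelled. Thus the image is an $L(c,0)$--module. Such modules are direct sums of minimal ones \cite{W}.

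A minimal quotient $E$ of $A\boxtimes W$ gives a nonzero element of $\cB(W,A,E)$. Permuting the arguments, we get a nonzero operator of type $\binom{A}{W\ E}$, and so $A$ is minimal.
\end{proof}

We write $F_A$ for the functor $A\boxtimes-$ on $\cM$. It has a natural nilpotent endomorphism
$$\Omega_A(W)=N_{A\boxtimes W}-F_A(N_W).$$
Each $\Omega_{A_j}$ induces an endomorphism of $F_{A_1}\cdots F_{A_k}W$, which we denote by the same symbol. These endomorphisms commute by naturality, and
\begin{equation}\label{sum}
N=\Omega_{A_1}+\dots+\Omega_{A_k}\quad\text{on }F_{A_1}\cdots F_{A_k}W,\quad\text{if }N_W=0.
\end{equation}
We call $A$ and $B$ \emph{mutually local} if each is a quotient of some $V_{r,s}$ and $\theta_{A\boxtimes B}$ is a scalar. The next result is proved in the Appendix.

\begin{proposition}\label{assoc}
Let $A$ be a quotient of some $V_{r,s}$ and let $B\in\cC$. Then
$$F_BF_A\cong F_{A\boxtimes B}\cong F_AF_B$$
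as functors on $\cM$. If $A$ and $B$ are mutually local, the composite isomorphism preserves $\Omega_A$ and $\Omega_B$.
\end{proposition}

Thus two adjacent mutually local factors of $F_{A_1}\cdots F_{A_k}W$ can be interchanged by an isomorphism that preserves every $\Omega_{A_j}$.

\subsection{Exactness and factorization}

The character of $W\in\cM$ is uniquely an integral combination of characters of Verma modules. The combination is finite unless $t\in\Q_{>0}$. In that case almost all of its terms come from the discrete set $\Gamma$, on which $h(\lambda)\to+\infty$. So we can define an operator on characters by
$$\chi_{r,s}\ch M[\lambda]=\sum_{i\in I_r,\ j\in I_s}\ch M[\lambda+it+j].$$
For all integers $r,s$ put $\ch V_{r,s}=\ch M[rt-s]-\ch M[rt+s]$. This is odd in $r$ and in $s$.

\begin{lemma}\label{rank}
Let $F=F_{V_{r,s}}$. Then $\rk FW=rs\rk W$ for $W\in\cM$, and $F$ takes embeddings of Verma modules to injective maps. For $r',s'\ge1$,
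\begin{equation}\label{chVV}
\ch(V_{r,s}\boxtimes V_{r',s'})=\chi_{r,s}\ch V_{r',s'}=\sum_{i\in I_r,\ j\in I_s}\ch V_{r'+i,s'+j}.
\end{equation}
In particular, $\ch(V_{r,1}\boxtimes V_{1,s})=\ch V_{r,s}$.
\end{lemma}

\begin{proof}
The rank formula holds for modules with a Verma flag by Proposition \ref{fusion}, and on $\cC$ by (\ref{closed}). Right exactness then gives $\rk FW\le rs\rk W$ for all $W$. If $W=P/K$, where $P$ has a Verma flag, then $\rk FW\ge\rk FP-\rk FK\ge rs\rk W$.

For an embedding $M_1\subset M_2$ of Verma modules, the cokernel of $FM_1\to FM_2$ has rank $0$. Hence so does the kernel. The kernel lies in a module with a Verma flag, so it is zero. This gives (\ref{chVV}).
\end{proof}

\begin{lemma}\label{exact}
The functor $F=F_{V_{2,1}}$ is exact on $\cM$ and acts on characters as $\chi_{2,1}$. Moreover,
\begin{align}
FV_{r,s}&\cong V_{r-1,s}\oplus V_{r+1,s}&&(r\notin p\Z),\label{XV}\\
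FL_{a,b,n}&\cong L_{a-1,b,n}\oplus L_{a+1,b,n}&&(1\le a<p),\label{XL}
\end{align}
where $n=-1$ is allowed if $t\in\Q$.
\end{lemma}

\begin{proof}
If $r\notin p\Z$, then (\ref{link}) shows that $FM[rt\mp s]$ is the direct sum of the unlinked modules $M[(r-1)t\mp s]$ and $M[(r+1)t\mp s]$. The injective map $FM[rt+s]\to FM[rt-s]$ respects linkage components, which proves (\ref{XV}). For $t\notin\Q$ this is also (\ref{XL}).

For $t\in\Q$, apply this description to both submodules in the definition of $L_{a,b,n}$. With $(r,s)$ as in (\ref{rs}), the two summands of $FL_{a,b,n}$ are
$$M[(a\pm1)t-s]\big/\big(M[(a\pm1)t+s]+M[(r\mp\varepsilon)t+b]\big)=L_{a\pm1,b,n}.$$

Put $\delta(W)=\ch FW-\chi_{2,1}\ch W$. We know that $\delta$ vanishes on modules with a Verma flag and on all $V_{r,s}$. We claim that it vanishes on all irreducible modules. Only the $L_{a,b,n}$ with $t\in\Q$, $1\le a<p$ and $n\ge-1$ remain. From (\ref{two}), (\ref{chVV}) and (\ref{XL}) we obtain
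$$\delta(L_{a,b,n})+\delta(L_{p-a,b,n-1})=0\qquad(n\ge0).$$
If $t<0$, the claim follows by induction from $L_{a,b,-1}=0$. If $t>0$, then $\delta(L_{a,b,n})=\delta(L_{a,b,n+2k})$ for all $k\ge0$. The weights on the right tend to $+\infty$ with $k$, so the claim follows again.

For an exact sequence $0\to W_1\to W\to W_2\to0$ we have
\begin{equation}\label{defect}
\delta(W_1)+\delta(W_2)-\delta(W)=\ch\ker(FW_1\to FW)\ge0
\end{equation}
coefficientwise. Every object of $\cM$ has a finite filtration whose factors are Verma modules or irreducible modules. Hence $\delta\le0$ on $\cM$. If $W=P/K$, where $P$ has a Verma flag, then $\delta(W)\ge-\delta(K)\ge0$. Thus $\delta=0$, and $F$ is exact by (\ref{defect}).
\end{proof}

From now on we write
$$X_a=V_{a,1}\quad(1\le a\le p),\qquad Y_b=V_{1,b}\quad(1\le b\le q),\qquad S_n=L_{1,1,n}\quad(n\ge0).$$

\begin{proposition}\label{factor}
\begin{itemize}
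\item[(a)] The functors $F_{X_a}$ and $F_{Y_b}$ are exact. For $n\ge0$,
$$X_a\boxtimes L_{1,b,n}\cong L_{a,b,n}\cong Y_b\boxtimes L_{a,1,n},\qquad F_{L_{a,b,n}}\cong F_{X_a}F_{Y_b}F_{S_n}.$$
Also $\rk F_{S_n}W=(n+1)\rk W$.
\item[(b)] Let $t\in\Q$ and $\Sigma=F_{X_p}F_{Y_q}$. If $J\in\cC$ and $\Sigma J=0$, then all composition factors of $J$ are minimal.
\item[(c)] There is a surjection
$$S_n\boxtimes S_m\longrightarrow S_{|n-m|}\oplus S_{|n-m|+2}\oplus\dots\oplus S_{n+m}$$
whose kernel has only minimal composition factors.
\item[(d)] The pairs $(V_{r,1},V_{1,s})$, $(X_a,S_n)$, $(Y_b,S_n)$ and $(S_m,S_n)$ are mutually local.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By (\ref{XV}) and Proposition \ref{assoc}, $F_{X_2}F_{X_a}\cong F_{X_{a-1}}\oplus F_{X_{a+1}}$ for $a<p$, where $X_0=0$. By induction $F_{X_a}$ is exact and acts on characters as $\chi_{a,1}$. The same induction and (\ref{XL}) show that $X_a\boxtimes L_{1,b,n}$ has the character of the irreducible module $L_{a,b,n}$, so the two are isomorphic. The statements about $Y_b$ follow by symmetry, and the factorization follows from Proposition \ref{assoc}. For $t\in\Q$ the rank formula follows from $F_{X_p}F_{S_n}\cong F_{V_{(n+1)p,1}}$ and Lemma \ref{rank}. For $t\notin\Q$ we have $S_0=V_{1,1}$, so this formula and (c) are trivial.

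(b) The functor $\Sigma$ is exact. For $n\ge0$, the module $\Sigma L_{a,b,n}\cong F_{X_a}F_{Y_b}V_{(n+1)p,q}$ has character $\sum_{i\in I_a,\,j\in I_b}\ch V_{(n+1)p+i,\,q+j}$. All indices here are positive, so this module is nonzero.

(c) By (\ref{rs}), the lowest weight of $S_n$ is $h(\lambda_0+nq)$, with $\lambda_0$ independent of $n$. The module $S_n$ is the common quotient of $V_{r,1}$ and $V_{1,s}$ in (F3), and both $tI_r$ and $I_s$ contain $qI_{n+1}$. Let $k\in\{|n-m|,|n-m|+2,\dots,n+m\}$. Then $k-m\in I_{n+1}$. By (F4), the nonzero invariant functional on the three Verma modules covering $S_m$, $S_n$, $S_k$ vanishes on the maximal submodule of the middle one. The condition on $(m,n,k)$ is invariant under permutations, so the same holds in the other two places. Hence $\cB(S_m,S_n,S_k)\ne0$. Since the $S_k$ are distinct irreducible modules, we obtain the surjection.

Next, $\Sigma(S_n\boxtimes S_m)\cong V_{(n+1)p,1}\boxtimes V_{1,(m+1)q}$ has character
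$$\ch V_{(n+1)p,(m+1)q}=\varepsilon\big(\ch M[(n-m)q]-\ch M[(n+m+2)q]\big).$$
This is the sum over $k$ of
$$\ch\Sigma S_k=\ch V_{(k+1)p,q}=\varepsilon\big(\ch M[kq]-\ch M[(k+2)q]\big).$$
So $\Sigma$ annihilates the kernel, and (b) applies.

(d) By Lemma \ref{rank}, $V_{r,1}\boxtimes V_{1,s}$ is multiplicity free, so its nilpotent endomorphism $N$ is zero. Its weights lie in one coset of $\Z$, so $\theta$ is a scalar. The next two products are irreducible by (a). For the last one we may assume $t\in\Q$. We have $h(\lambda+2q)-h(\lambda)=\varepsilon p(\lambda+q)\in\Z$ for $\lambda\in\Gamma$. Thus $\theta$ acts by a single scalar $\vartheta$ on the direct sum in (c). The image of $\theta-\vartheta$ is then a quotient of $S_n\boxtimes S_m$ with only minimal composition factors. It is zero by Lemma \ref{minimal}.
\end{proof}

\subsection{Moving a Jordan block to the top level}

Call a homomorphism \emph{small} if its image has rank $0$. Let $A$ be one of the modules $V_{r,s}$ or $S_n$. The functor $F_A$ is right exact and multiplies ranks by a positive constant. So it takes small maps to small maps, and injections to maps with kernel of rank $0$. If $\rk W>0$, let $\rho_A(W)$ be the largest $d\ge0$ for which $\Omega_A(W)^d$ is not small.

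\begin{lemma}\label{rho}
\begin{itemize}
\item[(a)] $\rho_A(W)<\rk F_AW$.
\item[(b)] Let $\phi$ be an endomorphism of $W$ whose image has a Verma subquotient $M$. If $d\le\rho_A(M)$, then $\Omega_A(W)^dF_A(\phi)$ is not small.
\item[(c)] If $A$ and $V_{2,1}$ are mutually local, then $\rho_A(M[\lambda+t])=\rho_A(M[\lambda])$. If $A$ and $V_{1,2}$ are mutually local, then $\rho_A(M[\lambda+1])=\rho_A(M[\lambda])$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The ranks of the images of the powers of a nilpotent endomorphism decrease strictly until they reach $0$.

(b) Choose a submodule $U\subset\phi(W)$ that maps onto $M$. Then $\Omega_A^dF_AU$ maps onto $\Omega_A^dF_AM$, so it has positive rank. It also maps, with kernel of rank $0$, into the image of $\Omega_A(W)^dF_A(\phi)$.

(c) Let $B=V_{2,1}$. The modules $M[\lambda\pm t]$ are subquotients of $F_BM[\lambda]$. By Proposition \ref{assoc}, $\Omega_A(F_BM[\lambda])$ is conjugate to $F_B(\Omega_A(M[\lambda]))$. Using (b) with $\phi=1$, we get
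$$\rho_A(M[\lambda\pm t])\le\rho_A(F_BM[\lambda])\le\rho_A(M[\lambda]).$$
This holds for all $\lambda$, so we have equality. The proof for $V_{1,2}$ is the same.
\end{proof}

\begin{lemma}\label{XM}
Let $r,s\in\Z$ and $d=\iv{a\ge\|r\|_p+2}$. On $X_a\boxtimes M[rt-s]$ we have $N^{d+1}=0$, and $N^d$ is not small.
\end{lemma}

\begin{proof}
Put $u=\|r\|_p$. The module has a Verma flag with factors $M[(r+i)t-s]$, $i\in I_a$. Suppose that the factors with indices $i\ne i'$ are linked. Since $|i-i'|<2p$, (\ref{link}) gives $2r+i+i'\in2p\Z$. This determines $i'$ from $i$. It also forces $u\le a-2$, because $|i+i'|\le2a-4$. So each linkage component has a Verma flag of length at most $d+1$, and $N^{d+1}=0$.

The second assertion is trivial for $d=0$, so let $a\ge u+2$. We have $rt-s\in\pm ut+\Z$. By Proposition \ref{factor}(d) and Lemma \ref{rho}(c), we may replace $M[rt-s]$ by $M[ut]$. The set $u+I_a$ contains the two distinct numbers $\pm(a-1-u)$, so $f_{a,1}(ut,y)$ has a double root. This is the situation of \cite{M}. By Proposition \ref{fusion}(b), $N\ne0$ on $X_a\boxtimes M[ut]$. This module has a Verma flag, so $N$ is not small.
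\end{proof}

\begin{lemma}\label{SM}
Let $\lambda\in\Gamma$. On $S_n\boxtimes M[\lambda]$ we have $N^{n+1}=0$, and $N^n$ is not small.
\end{lemma}

\begin{proof}
We may assume $t\in\Q$. By Lemma \ref{rho}(a), the image $J$ of $N^{n+1}$ has rank $0$. Thus $\Sigma J$ is a submodule of rank $0$ in
$$\Sigma(S_n\boxtimes M[\lambda])\cong V_{(n+1)p,q}\boxtimes M[\lambda].$$
This module has a Verma flag, so $\Sigma J=0$. Since $J$ is a quotient of $S_n\boxtimes M[\lambda]$, Proposition \ref{factor}(b) and Lemma \ref{minimal} give $J=0$.

The second assertion is trivial for $n=0$. Let $n=1$. The module $V_{2,1}$ is $X_2$ if $p\ge2$, and is $S_1$ if $p=1$. In both cases it is mutually local with $S_1$, and by symmetry so is $V_{1,2}$. By Lemma \ref{rho}(c) we may therefore take $\lambda=0$. The pair $(r,s)$ attached to $S_1$ in (\ref{rs}) is $(p+1,q+1)$ or $(3p-1,3q-1)$. A common element of $tI_r$ and $I_s$ has the form $kq$, where $|k|\le2$, $kp\equiv p$ and $kq\equiv q$ modulo $2$. Hence $tI_r\cap I_s=\{q,-q\}$, and Proposition \ref{fusion}(b) gives
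$$T(S_1\boxtimes M[0])\cong\C[y]/(y-h(q))^2.$$
So $S_1\boxtimes M[0]$ is a quotient of the module induced from a Jordan block of size two. Both modules have rank $2$, so they are isomorphic. The image of $N$ is thus a Verma module.

Assume the assertion for some $n\ge1$, and consider $U=F_{S_1}F_{S_n}M[\lambda]$. On $U$ we have $N=\Omega_{S_1}+\Omega_{S_n}$ and $\Omega_{S_n}^{n+1}=0$. Interchanging the two factors shows that $\Omega_{S_1}^2=0$. Hence
$$N^{n+1}=(n+1)\,\Omega_{S_1}\Omega_{S_n}^n.$$
The image of $N^n$ on $S_n\boxtimes M[\lambda]$ has positive rank, so it has a Verma subquotient. The parameter of this subquotient lies in $\Gamma$, by Proposition \ref{fusion}(a) and (F2). By the case $n=1$ and Lemma \ref{rho}(b), $N^{n+1}$ is not small on $U$.

By Propositions \ref{assoc} and \ref{factor}(c), $U$ maps onto $F_{S_{n-1}}M[\lambda]\oplus F_{S_{n+1}}M[\lambda]$. Both modules have rank $2n+2$, so the kernel has rank $0$. As $N^{n+1}$ vanishes on the first summand, it is not small on the second.
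\end{proof}

\begin{lemma}\label{XX}
Let $G=F_{X_a}F_{X_{a'}}$ and $d=\iv{a+a'\ge p+2}$. Then $N^{d+1}=0$ on $X_a\boxtimes X_{a'}$. The module $N^dG(S_0)$ has a composition factor $L_{e,1,0}$ for some $1\le e\le p$.
\end{lemma}

\begin{proof}
We may assume $a\le a'$. Then $d=\iv{a\ge\|a'\|_p+2}$. The module $X_a\boxtimes X_{a'}$ is a quotient of $X_a\boxtimes M[a't-1]$, so the first assertion follows from Lemma \ref{XM}.

By (F3), $S_0$ is a submodule of $V_{1,1}$, and the quotient is zero or minimal. By exactness and Lemma \ref{minimal}, $G(S_0)$ is a submodule of $G(V_{1,1})=X_a\boxtimes X_{a'}$, and the quotient has only minimal composition factors. So it is enough to find $L_{e,1,0}$ in $N^d(X_a\boxtimes X_{a'})$. By (\ref{chVV}),
\begin{equation}\label{chXX}
\ch(X_a\boxtimes X_{a'})=\sum_{r\in a'+I_a}\ch V_{r,1},
\end{equation}
and $1\le r<2p$ in this sum. If $d=0$ we take $e=a'-a+1$.

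Let $d=1$. By Lemma \ref{XM} and its proof, $N\ne0$ on a linkage component $P$ of $X_a\boxtimes M[a't-1]$ with exactly two Verma factors $M[(p\pm m)t-1]$, where $0<m<p$. The map $N$ induces a nonzero homomorphism from one factor to the other, so $NP$ is isomorphic to one of them. By (\ref{two}), $E=L_{p-m,1,0}$ occurs in both $V_{p-m,1}$ and $V_{p+m,1}$. Hence $E$ occurs exactly once in each Verma factor, once in $NP$, and twice in $P$. By (\ref{chXX}) it also occurs twice in the image of $P$ in $X_a\boxtimes X_{a'}$. So it does not occur in the kernel of $P\to X_a\boxtimes X_{a'}$, and it survives in the image of $NP$.
\end{proof}

By symmetry, Lemmas \ref{XM} and \ref{XX} have analogues for the modules $Y_b$.

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $c,h_1,h_2\in\C$.
\begin{itemize}
\item[(a)] If $L(c,h_1)$ is not degenerate, then $\ell(L(c,h_1),M(c,h_2))=\infty$. If $L(c,h_1)$ is minimal, then $\ell(L(c,h_1),M(c,h_2))=\ell(L(c,h_1),L(c,h_2))=0$.
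\item[(b)] Let $L(c,h_1)=L_{a,b,n}$ with $n\ge0$. If $h_2=h_{r,s}$ for some $r,s\in\Z$, then
$$\ell(L(c,h_1),M(c,h_2))=n+\iv{a\ge\|r\|_p+2}+\iv{b\ge\|s\|_q+2}.$$
For all other $h_2$ this number is $0$.
\item[(c)] For $n,n'\ge0$,
$$\ell(L_{a,b,n},L_{a',b',n'})=\iv{a+a'\ge p+2}+\iv{b+b'\ge q+2}.$$
\end{itemize}
\end{theorem}

The function $\ell$ is symmetric, and an irreducible module that is not degenerate is a Verma module. So the theorem covers every case of (\ref{types}).

\begin{proof}
(a) If $L(c,h_1)=M(c,h_1)$, take $Q=M(c,y)/y^kM(c,y)$. The space of coinvariants of $M(c,h_2)\otimes M(c,h_1)\otimes Q$ is $\C[y]/(y^k)$. By (\ref{conj}), a functional that does not vanish on $y^{k-1}$ gives an operator containing $\log^{k-1}x$, and $k$ is arbitrary. The second statement follows from Lemma \ref{minimal}. In the remaining cases we use (\ref{ellN}).

(b) First let $h_2=h(\lambda)$ with $\lambda\notin\Gamma$. The module $L_{a,b,n}$ is a quotient of some $V_{r,b}$. Since $b\le q$, the numbers $\mu=it+j$ with $i\in I_r$, $j\in I_b$ are distinct. An equality $\lambda+\mu=-(\lambda+\mu')$ would imply $\lambda\in\Gamma$. So the Verma factors of $V_{r,b}\boxtimes M[\lambda]$ are pairwise unlinked, and $N=0$.

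Now let $M=M[rt-s]$, $d_1=\iv{a\ge\|r\|_p+2}$ and $d_2=\iv{b\ge\|s\|_q+2}$. By Propositions \ref{assoc} and \ref{factor} and formula (\ref{sum}),
$$L_{a,b,n}\boxtimes M\cong F_{S_n}F_{Y_b}F_{X_a}M,\qquad N=\Omega_{S_n}+\Omega_{Y_b}+\Omega_{X_a}.$$
The three factors are pairwise mutually local, so any one of them can be moved next to $M$. Lemmas \ref{XM} and \ref{SM} then give
$$\Omega_{X_a}^{d_1+1}=\Omega_{Y_b}^{d_2+1}=\Omega_{S_n}^{n+1}=0.$$
Put $d=n+d_1+d_2$. It follows that $N^{d+1}=0$, and that $N^d$ is a positive multiple of $\Omega_{S_n}^n\Omega_{Y_b}^{d_2}\Omega_{X_a}^{d_1}$. We show that this product is not small.

By Lemma \ref{XM}, the image of $\Omega_{X_a}^{d_1}$ on $F_{X_a}M$ has a Verma subquotient. Its parameter is linked to some $(r+i)t-s$, so it has the form $r't-s'$ with $\|s'\|_q=\|s\|_q$. By Lemma \ref{rho}(b) and the analogue of Lemma \ref{XM}, $\Omega_{Y_b}^{d_2}\Omega_{X_a}^{d_1}$ is not small on $F_{Y_b}F_{X_a}M$. Its image therefore has a Verma subquotient, with parameter in $\Gamma$. Lemma \ref{rho}(b) and Lemma \ref{SM} now show that the whole product is not small.

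(c) Put $d_1=\iv{a+a'\ge p+2}$, $d_2=\iv{b+b'\ge q+2}$, and
$$G=F_{X_a}F_{X_{a'}},\qquad H=F_{Y_b}F_{Y_{b'}},\qquad K=F_{S_n}F_{S_{n'}}.$$
Let $\Omega_G=\Omega_{X_a}+\Omega_{X_{a'}}$, and define $\Omega_H$ and $\Omega_K$ likewise. Then
$$L_{a,b,n}\boxtimes L_{a',b',n'}\cong GHK(V_{1,1}),\qquad N=\Omega_G+\Omega_H+\Omega_K.$$
By Proposition \ref{factor}(d), any one of $G,H,K$ can be moved next to $V_{1,1}$. Lemma \ref{XX} then gives $\Omega_G^{d_1+1}=\Omega_H^{d_2+1}=0$. Also $\Omega_K=0$, because $\theta$ is a scalar on $S_n\boxtimes S_{n'}$. Thus $N^{d_1+d_2+1}=0$, and $N^{d_1+d_2}$ is a positive multiple of $\Phi(S_n\boxtimes S_{n'})$, where $\Phi$ is the natural endomorphism $\Omega_G^{d_1}\Omega_H^{d_2}$ of the functor $GH$.

The class of modules $W$ with $\Phi(W)=0$ is closed under quotients. By mutual locality it is also closed under each $F_{S_k}$. Suppose that it contains $S_n\boxtimes S_{n'}$. By Proposition \ref{factor}(c) it then contains $S_k$ for $k=n+n'$, hence $S_k\boxtimes S_k$, and hence $S_0$. So it remains to show that $\Phi(S_0)\ne0$.

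Since $G$ is exact, the image of $\Phi(S_0)$ is $\Omega_G^{d_1}G(J)$, where $J=N^{d_2}H(S_0)$. By the analogue of Lemma \ref{XX}, $J$ has a subquotient $E=L_{1,e',0}\cong F_{Y_{e'}}S_0$. Again by exactness, it suffices to show that $\Omega_G^{d_1}G(E)\ne0$. Moving $F_{Y_{e'}}$ past $G$, we obtain
$$\Omega_G^{d_1}G(E)\cong F_{Y_{e'}}\big(N^{d_1}G(S_0)\big).$$
By Lemma \ref{XX}, this module has a subquotient $F_{Y_{e'}}L_{e,1,0}\cong L_{e,e',0}\ne0$.
\end{proof}

\section{Applications}

We specialize Theorem \ref{main} to three situations in which the top level misses some or all of the logarithms.

\subsection{$c=1$}

Here $t=p=q=1$, $\Gamma=\Z$ and $S_n=L(1,\frac{n^2}{4})$.

\begin{corollary}
For all integers $m,n\ge0$,
$$\ell\big(L(1,\tfrac{n^2}{4}),M(1,\tfrac{m^2}{4})\big)=n.$$
\end{corollary}

The double root criterion gives only the first power of the logarithm here, and only when $n>m$.

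\subsection{$c=0$}

Take $t=3/2$, so that $p=2$ and $q=3$. The degenerate weights are $h_m=\frac{m^2-1}{24}$ with $m\ge0$. Constructing logarithmic operators for the pair $L(0,h_m)$, $L(0,h_m)$ is one of the problems posed at the end of \cite{M}.

\begin{corollary}\label{c0}
For every $m\ge0$,
$$\ell\big(L(0,h_m),L(0,h_m)\big)=\iv{2\mid m}+\iv{3\mid m}.$$
Thus logarithms occur exactly when $m\equiv0,2,3,4\bmod6$, and $\log^2x$ occurs exactly when $6\mid m$.
\end{corollary}

\begin{proof}
For $m=1$ the module is minimal. Otherwise it is $L_{a,b,n}$ with $n\ge0$ and $m=6(n+2)-3a-2b$. The condition $2a\ge p+2$ means $a=2$, that is, $2\mid m$. The condition $2b\ge q+2$ means $b=3$, that is, $3\mid m$.
\end{proof}

\subsection{$c>25$}

Let $t$ be a negative rational number. Consider two degenerate modules with lowest weights $h(\lambda)$ and $h(\lambda')$, where $0<\lambda\le\lambda'$. The first is a quotient of some $V_{r,b}$ with $b\le q$ and $\lambda=r|t|+b$. The numbers $\lambda'+it+j$, for $i\in I_r$ and $j\in I_b$, are positive and distinct. So $f_{r,b}(\lambda',y)$ has simple roots, and the criterion of \cite{M} for two irreducible modules never applies to such a pair. Nevertheless Theorem \ref{main}(c) gives the following.

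\begin{corollary}
Let $t=-q/p$. Some intertwining operator between two degenerate modules contains $\log x$ if and only if $pq>1$. Some such operator contains $\log^2x$ if and only if $p,q\ge2$. Higher powers do not occur.
\end{corollary}

For example, take $t=-3/2$, so that $c=26$. Then $\ell(L,L)=1$ for $L=L(26,-\frac{13}{8})$, and $\ell(L,L)=2$ for $L=L(26,-\frac{119}{24})$.

\section{Concluding remarks and open questions}

\begin{itemize}
\item[(a)] We have found the largest Jordan block of $L(0)$ on $L_{a,b,n}\boxtimes M[\lambda]$, but not the submodule structure of this module. What is its radical filtration?
\item[(b)] Corollary \ref{c0} settles the existence part of the $c=0$ problem in \cite{M}, with the fusion product as target. It does not address the connection with logarithmic vector fields proposed there.
\item[(c)] Is there an analogue of (\ref{LM}) for principal $W$--algebras of higher rank?
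\end{itemize}

\section{Appendix: Four--point functions}

Here we prove Proposition \ref{assoc}. The associativity theorem of \cite{CJORY} does not suffice, because one of our three modules need not lie in $\cC$.

Let $A\in\cC$ and $W_0,W_1,W_\infty\in\cM$. Place $A$ at a variable point $z$, with coordinate $x-z$, and put $\mathcal O=\C[z,z^{-1},(1-z)^{-1}]$. Let $\mathcal H$ be the $\mathcal O$--module of coinvariants of
$$\mathcal O\otimes W_0\otimes A\otimes W_1\otimes W_\infty$$
under the vector fields with poles at $0,z,1,\infty$. It is right exact in each module. It carries the connection $\nabla=\frac{d}{dz}+L(-1)$, where $L(-1)$ acts on $A$.

Suppose that $A=V_{r,s}$ and that the $W_i$ are Verma modules. The Ward identities show that $\mathcal H$ is generated over $\mathcal O[\nabla]$ by the product of the lowest weight vectors. The singular vector defining $V_{r,s}$ has leading term $L(-1)^{rs}$. It gives the equation of \cite{BPZ} for this generator, a Fuchsian equation of order $rs$ with singular points $0,1,\infty$.

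Connections with regular singularities are closed under extensions and quotients. So in general $\mathcal H$ is finitely generated over $\mathcal O$ and has regular singularities. Let $\mathrm{Sol}$ be its space of holomorphic solutions on the upper half plane. By regularity, expansion at $0$ identifies $\mathrm{Sol}$ with the space of solutions in $\sum_\alpha z^\alpha\C((z))[\log z]$. If $A=V_{r,s}$ and the $W_i$ have Verma flags of lengths $l_i$, right exactness gives
\begin{equation}\label{bound}
\dim\mathrm{Sol}\le rs\,l_0l_1l_\infty.
\end{equation}

\begin{lemma}\label{sew}
Let $\Y$ be the canonical operator of type $\binom{A\boxtimes W_0}{A\ \ W_0}$. The map
$$\psi\longmapsto\big(w_0\otimes u\otimes w_1\otimes w_\infty\mapsto\psi(\Y(u,z)w_0,w_1,w_\infty)\big)$$
is a natural isomorphism $\cB(F_AW_0,W_1,W_\infty)\to\mathrm{Sol}$. If $\theta_A$ is a scalar, the monodromy around $0$ is induced, up to a scalar, by $\theta_{F_AW_0}F_A(\theta_{W_0})^{-1}$.
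\end{lemma}

\begin{proof}
By partial fractions, it is enough to check invariance under $x^k\partial_x$ for $k\in\Z$, and under $(x-1)^{-k}\partial_x$ and $(x-z)^{-k}\partial_x$ for $k>0$. We expand the last field in nonnegative powers of $z$. In each case invariance follows, coefficient by coefficient, from the Jacobi identity for $\Y$ and the invariance of $\psi$. Compatibility with $\nabla$ is the $L(-1)$--derivative property. The map is injective because the coefficients of $\Y$ span $F_AW_0$.

Let $A=V_{r,s}$ and let the $W_i$ have Verma flags. By Proposition \ref{fusion}(a) and (\ref{dim}), the source has dimension $rs\,l_0l_1l_\infty$. So the map is bijective by (\ref{bound}).

Both sides are left exact in each of the four modules. Let $0\to K\to P\to U\to0$ be an exact sequence in one of these variables. If the map is bijective for $P$, then, being injective for $K$, it is bijective for $U$. We apply this to $W_0$, $W_1$, $W_\infty$ and $A$ in turn. This proves bijectivity whenever $A$ is a quotient of some $V_{r,s}$; that hypothesis of Proposition \ref{assoc} is in force in this lemma and below. The statement about monodromy follows from (\ref{conj}).
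\end{proof}

\begin{proof}[Proof of Proposition \ref{assoc}]
M\"obius transformations permuting $0,1,\infty$ give the analogues of Lemma \ref{sew} at $1$ and $\infty$. The changes of local coordinates act by operators $e^{\alpha L(1)}\beta^{L(0)}$, which commute with homomorphisms. They depend on $z$ only on $A$. There they change the monodromy by a scalar, since $\theta_A$ is a scalar. Taking $(W_0,W_1,W_\infty)=(W,B,Q)$, we obtain natural isomorphisms
\begin{equation}\label{three}
\mathrm{Sol}\cong\cB(F_AW,B,Q)\cong\cB(W,A\boxtimes B,Q)\cong\cB(W,B,F_AQ).
\end{equation}
The symmetry of $\cB$ also gives isomorphisms
\begin{equation}\label{adj}
\Hom(F_AQ,U')\cong\cB(Q,A,U)\cong\cB(U,A,Q)\cong\Hom(Q,(F_AU)'),
\end{equation}
natural in $Q,U\in\cM$. Take $U=F_BW$. Then the three spaces $\cB$ in (\ref{three}) are the spaces of homomorphisms from $Q$ to
$$(F_BF_AW)',\qquad(F_{A\boxtimes B}W)',\qquad(F_AF_BW)',$$
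respectively. Each of these three modules is the union of its submodules that lie in $\cM$. By Yoneda's lemma they are isomorphic, naturally in $W$. This is the first assertion.

Suppose that $A$ and $B$ are mutually local. Then the monodromy around $1$ is a scalar. The product of the three local monodromies is the identity, so the unipotent parts of those around $0$ and $\infty$ are inverse to each other. By Lemma \ref{sew}, these parts are induced by $\exp(2\pi\mathrm{i}\,\Omega_A(W))$ and $\exp(2\pi\mathrm{i}\,\Omega_A(Q))$. Hence $\Omega_A(W)$ and $-\Omega_A(Q)$ induce the same operator on $\mathrm{Sol}$.

On the first space $\cB$ in (\ref{three}), this operator comes from $F_B(\Omega_A(W))$. For the third space we use (\ref{adj}) and the fact that homomorphisms commute with $N$. On the left of (\ref{adj}), $N_{F_AQ}$ acts as $N_U$ does, and so corresponds to $F_A(N_U)$ on the right. Similarly $F_A(N_Q)$ corresponds to $N_Q$, which acts on the right as $N_{F_AU}$ does. Thus $-\Omega_A(Q)$ corresponds to $\Omega_A(F_BW)$.

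So the isomorphism $F_BF_AW\cong F_AF_BW$ preserves $\Omega_A$. It preserves $N$, being a homomorphism, and it preserves the operator induced by $N_W$, being natural. Hence it also preserves $\Omega_B$.
\end{proof}

\end{document}
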